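# A Universal Finite-Sample Radius for Confidence Regions in Wasserstein Distributionally Robust Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserstein distributionally robust optimization comes with a natural confidence region: the decisions that are optimal for some distribution in the ambiguity ball. The known $n^{-1/2}$ calibration of this region is asymptotic and needs a smooth loss. We show that one radius works at every sample size for every convex loss. If the data distribution has Poincaré constant $C_P$, the radius $(C_P/n)^{1/2}\{2d^{1/2}+\log(2/\alpha)\}$ covers all optimal decisions of any $d$-parameter convex problem with probability at least $1-\alpha$. The dimension of the data does not enter. Conversely, a loss-free radius of order $n^{-1/2}$ exists only if $C_P$ is finite. For every distribution, we also determine the worst-case expected profile function, up to a logarithm of $d$, by a sum of inverse eigenvalues. For log-concave data the radius can be computed from the sample covariance. The main tool is a coupling that matches $d$ arbitrary moments exactly at a quadratic cost linear in $d$.

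## 1. Introduction

Every use of Wasserstein distributionally robust optimization begins with the choice of a radius. This paper determines when a single radius of order $n^{-1/2}$ gives valid inference for all convex losses, and gives that radius explicitly for every sample size.

Let $X_1,\dots,X_n\in\mathbb R^m$ be independent observations from an unknown distribution $P_*$, with empirical measure $P_n$. The goal is to minimize $L(\beta)=E\{\ell(X,\beta)\}$ over a closed convex set $B\subseteq\mathbb R^d$. The robust formulation minimizes instead
$$\Psi_n(\beta)=\sup_{Q\in\mathcal U_\delta(P_n)}E_Q\{\ell(X,\beta)\},\qquad \mathcal U_\delta(P_n)=\{Q:W^2(P_n,Q)\le\delta\},$$
where $W$ is the Wasserstein distance of order 2. Blanchet, Murthy and Si (2022) study the associated confidence region
$$\Lambda_\delta(P_n)=\bigcup_{Q\in\mathcal U_\delta(P_n)}\arg\min_{\beta\in B}E_Q\{\ell(X,\beta)\}.$$
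Its coverage is governed by the robust Wasserstein profile function
$$R_n(h)=\inf\{W^2(P_n,Q):E_Qh=E_{P_*}h\},\tag{1}$$
where $h:\mathbb R^m\to\mathbb R^d$ is the gradient of the loss at the optimal decision.

There are two standard ways to choose $\delta$. One may require the ball to contain $P_*$ (Fournier and Guillin, 2015; Mohajerin Esfahani and Kuhn, 2018). This works for every loss and every $n$, but in general forces $\delta$ to be of order $n^{-2/m}$ when $m>4$. Alternatively, one may require only that $\Lambda_\delta(P_n)$ cover the optimal decision (Blanchet, Kang and Murthy, 2019). For the Euclidean norm and smooth, nondegenerate $h$,
$$nR_n(h)\Rightarrow\zeta^{\mathrm T}A_h^{-1}\zeta,\qquad \zeta\sim\mathcal N\{0,\operatorname{cov}h(X)\},\quad A_h=E\{Dh(X)Dh(X)^{\mathrm T}\}.\tag{2}$$
This permits $\delta$ of order $1/n$. However, (2) concerns a fixed loss and a fixed dimension, and it does not say how large $n$ must be.

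We show that the advantages of both choices can be had together. For the Euclidean norm, the contributions are as follows.

First, we prove that
$$E\{nR_n(h)\}\le 4d\,C_P$$
for every $n$ and every integrable $h$, where $C_P$ is the Poincaré constant of $P_*$ (Theorem 1). The function $h$ need not be continuous or have a finite variance. The constant 4 is optimal to within a factor of two.

Second, we obtain an explicit radius at which $\Lambda_\delta(P_n)$ has finite-sample coverage for every convex loss. The Poincaré inequality is necessary for this, even if only asymptotic coverage for smooth scalar problems is required (Theorem 2).

Finally, we show that for every $P_*$ the largest mean of the limit law (2) bounds $E\{nR_n(h)\}$ for all $n$ and $h$, up to a factor of order $\log(ed)$ (Theorem 3).

The proof of Theorem 1 removes the $d$ constraints one at a time. Each step splits the law of the sample into two-point distributions, and Kantorovich duality bounds its mean squared displacement by $2C_P$. The triangle inequality would then give a total cost of order $d^2$. Each step is reversible, however, so the squared displacements add, up to a factor of two.

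We close with related work. Lin, Blanchet, Glynn and Nguyen (2024) refine (2) by Edgeworth expansions, for three times differentiable $h$ under eighth-moment conditions. Gao (2023) bounds the true risk by the robust risk plus a remainder, assuming a transport–entropy inequality and regularity of the loss. Azizian, Iutzeler and Malick (2023) and Le and Malick (2025) remove the remainder on compact sample spaces, with constants that depend on the loss class. These three papers bound risks from above, which is a different guarantee from coverage. We know of no earlier finite-sample bound on (1) of order $1/n$ that is free of both $h$ and $m$.

Our coupling is related to localization in convex geometry (Lovász and Simonovits, 1993; Gromov, 2003; Fradelizi and Guédon, 2004) and to the use of optimal transport for that purpose by Klartag (2017). Those methods need convexity or curvature, and ours needs neither. Two-point, mean-zero disintegrations on the line are classical; see Pinelis (2009). The forward and backward martingales in Section 5.1 come from Lyons and Zheng (1988) and Naor, Peres, Schramm and Sheffield (2006). Our converse parallels the characterization of dimension-free concentration by Gozlan, Roberto and Samson (2015).

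## 2. Preliminaries and Assumptions

### 2.1. Assumptions and notation

Expectations without a subscript are taken under $P_*$, which we assume is not a point mass. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

To allow for support constraints, fix a Borel function $V:\mathbb R^m\to[0,\infty]$ with $E\{V(X)\}<\infty$. All distributions $Q$ in $\mathcal U_\delta(P_n)$ and in (1) are required to satisfy $E_QV<\infty$. Setting $V=\infty$ off a Borel set $\Omega$ with $P_*(\Omega)=1$ confines $Q$ to $\Omega$. The results hold for every $V$. Enlarging $V$ can only increase $R_n(h)$ and shrink $\Lambda_\delta(P_n)$.

**(A1)** $W^2$ is the optimal transport cost for $\|x-y\|_q^2$, where $q\in[1,\infty]$ has conjugate exponent $p$. We put
$$\kappa_d=4(q-1)d\quad\text{if }2\le q<\infty,\qquad \kappa_d=2d^2\quad\text{otherwise}.$$

**(A2)** For $\beta$ in an open convex set containing $B$, the loss $\ell(x,\beta)$ is finite, convex in $\beta$, and Borel and $P_*$-integrable in $x$. The set $B_*=\arg\min_BL$ is nonempty.

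Assumption A2 allows nonsmooth losses, several minimizers, and minimizers on the boundary of $B$.

### 2.2. The Poincaré inequality and Lipschitz functions

The Poincaré constant $C_P\in(0,\infty]$ is the least constant such that
$$\operatorname{var}f(X)\le C_P\,E\|Df(X)\|_p^2\qquad(f\in C_b^\infty).$$
It is finite for log-concave distributions. Finiteness is preserved by Lipschitz maps, products, convolutions and bounded changes of the log-density.

Let $\mu=P_*^n$ be the law of $\mathbf X=(X_1,\dots,X_n)$, and give $\mathbb R^{mn}$ the norm $\|\mathbf x\|=(\sum_i\|x_i\|_q^2)^{1/2}$. For a distribution $\nu$ on this space, the spread constant of Alon, Boppana and Spencer (1998) is
$$s^2(\nu)=\sup\{\operatorname{var}_\nu w: w\text{ is 1-Lipschitz}\}.$$
The following lemma is standard. Its proof is recalled in Section A of the supplementary material.

**Lemma 1.** *If $C_P<\infty$, then $s^2(\mu)\le C_P$, and every 1-Lipschitz $w$ satisfies $\mu(w-E_\mu w\ge tC_P^{1/2})\le2e^{-t}$ for $t>0$.*

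## 3. Main results

### 3.1. The main finite-sample theorem

Define
$$\delta_n(d,\alpha)=\frac{C_P}{n}\bigl\{\kappa_d^{1/2}+\log(2/\alpha)\bigr\}^2.$$

**Theorem 1.** *Suppose that A1 holds and $C_P<\infty$. For all $n,d\ge1$, every $\alpha\in(0,1)$ and every Borel, $P_*$-integrable $h:\mathbb R^m\to\mathbb R^d$,*
$$E\{nR_n(h)\}\le\kappa_dC_P,\qquad \operatorname{pr}\{R_n(h)\ge\delta_n(d,\alpha)\}\le\alpha.$$

The theorem involves no convexity. Given any $d$ estimating equations $E\{h(X,\theta_*)\}=0$, the parameters $\theta$ that solve them under some $Q\in\mathcal U_{\delta_n(d,\alpha)}(P_n)$ form a confidence set of level $1-\alpha$. This holds whether or not $\theta_*$ is identified.

### 3.2. Construction of confidence regions

**Theorem 2.** *Suppose that A1 holds.*

*(a) Let $C_P<\infty$. For every $n$ and every problem satisfying A2,*
$$\operatorname{pr}\{B_*\subseteq\Lambda_{\delta_n(d,\alpha)}(P_n)\}\ge1-\alpha.$$
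*Moreover, with probability at least $1-\alpha$, the ball $\mathcal U_{\delta_n(d+1,\alpha)}(P_n)$ contains a distribution under which every point of $B_*$ is optimal and the optimal value is $\min_BL$. On this event, $\min_BL\le\inf_B\Psi_n$ at that radius.*

*(b) Suppose that there are $\alpha\in(0,1)$ and $\eta<\infty$ such that*
$$\limsup_{n\to\infty}\operatorname{pr}\{E f(X)\in\Lambda_{\eta/n}(P_n)\}\ge1-\alpha$$
*for every loss $\{\beta-f(x)\}^2$ with $f\in C_b^\infty$ and $B=\mathbb R$. Then $C_P\le\eta/z_{1-\alpha/2}^2$, where $z_{1-\alpha/2}$ is the standard normal quantile.*

Thus a choice $\delta=\eta/n$ that is valid for all convex losses exists if and only if $P_*$ satisfies the Poincaré inequality. If such a choice exists asymptotically for smooth scalar problems, then one exists at every sample size for all convex problems with $d$ parameters.

For log-concave data, $C_P$ need not be known. Let $q=2$, and let $c_m$ be a constant such that $C_P\le c_m\|\Sigma\|_{\rm op}$ for every log-concave distribution on $\mathbb R^m$ with covariance $\Sigma$. Klartag (2023) gives $c_m=O(\log m)$. The Kannan–Lovász–Simonovits conjecture asserts that $c_m$ is bounded, and recent preprints prove it; see Bizeul, Klartag and Lehec (2026). Balasubramanian and Kasiviswanathan (2026) obtain $c_m=25$.

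**Corollary 1.** *Let $q=2$, let $P_*$ be log-concave, and let $\hat\Sigma$ be the unbiased sample covariance, $n\ge2$. Put*
$$\hat\delta_n=2c_m\|\hat\Sigma\|_{\rm op}\{2d^{1/2}+\log(2/\alpha)\}^2/n.$$
*Under A2, $B_*\subseteq\Lambda_{\hat\delta_n}(P_n)$ with probability at least $1-\alpha-\exp(-\lfloor n/2\rfloor/48)$.*

### 3.3. The optimal radius for a given distribution

Let $q=2$, and define
$$S_d=\sup\{\operatorname{tr}\operatorname{cov}h(X):h\in C_b^\infty(\mathbb R^m;\mathbb R^d),\ A_h\preceq I\}.$$
Then $C_P=S_1\le S_d\le dC_P$. When $P_*$ has a density, $S_d$ is the largest mean of the limit law (2). When the Laplacian weighted by $P_*$ has nonzero eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and discrete spectrum, Ky Fan's principle gives $S_d=\sum_{j\le d}\lambda_j^{-1}$.

**Theorem 3.** *Let $q=2$. There is an absolute constant $c$ such that, for every $P_*$ and every $d$,*
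$$S_d\le\sup_h\liminf_{n\to\infty}E\{nR_n(h)\}\le\sup_h\sup_nE\{nR_n(h)\}\le c\log(ed)\,S_d,$$
*where $h$ ranges over the Borel, $P_*$-integrable maps into $\mathbb R^d$.*

The proof of Theorem 2(a) then also applies with
$$\delta=\bigl[\{c\log(ed)S_d\}^{1/2}+C_P^{1/2}\log(2/\alpha)\bigr]^2/n.$$

## 4. Examples: sharpness and size of the regions

Throughout this section $q=2$.

**Example 1 (sharpness).** Let $P_*=\mathcal N(0,I_m)$, so that $C_P=1$, and let $V=0$. If $h$ consists of $d\le m$ coordinates, then $nR_n(h)$ is $\chi^2_d$ for every $n$. Linear growth in $d$ is therefore unavoidable. If $n=1$ and $h(x)=(x,\|x\|_2^2)$, then $d=m+1$ and $R_1(h)=\|X_1\|_2^2+m$, which has mean $2(d-1)$. So the constant 4 cannot be replaced by one below 2.

For the standard Laplace law on the line, with $n=1$ and $h(x)=x$, the $(1-\alpha)$-quantile of $R_1(h)$ is $\log^2(1/\alpha)$. The dependence on $\alpha$ thus has the right order as well.

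**Example 2 (log-concave data).** Let $P_*$ be log-concave with identity covariance, and let $d\le m$. Taking $d$ coordinates for $h$ gives $E\{nR_n(h)\}\ge d$. Hence, for every $n$,
$$d\le\sup_hE\{nR_n(h)\}\le4c_md.$$

**Example 3 (from the parametric to the nonparametric rate).** For the uniform law on $[0,1]^m$, the eigenvalues are $\pi^2\|k\|_2^2$ with $k\in\mathbb N_0^m\setminus\{0\}$. For fixed $m\ge3$ this gives $S_d\asymp d^{1-2/m}$. Up to a logarithm, Theorem 3 gives $\delta$ of order $d^{1-2/m}/n$. This reaches the rate $n^{-2/m}$ for estimating the whole distribution only when $d$ is of order $n$.

**Example 4 (size).** Suppose that $\ell$ is differentiable in $\beta$, that $D_\beta\ell$ is $\Gamma$-Lipschitz in $x$, and that the empirical risk is $\lambda$-strongly convex with minimizer $\hat\beta$. If $\beta$ is optimal under $Q\in\mathcal U_\delta(P_n)$, the two first-order conditions give
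$$\lambda\|\beta-\hat\beta\|_2^2\le\{(E_{P_n}-E_Q)D_\beta\ell(X,\beta)\}^{\mathrm T}(\beta-\hat\beta)\le\Gamma\delta^{1/2}\|\beta-\hat\beta\|_2.$$
For fixed $\alpha$, the region in Theorem 2 therefore has diameter of order at most $(\Gamma/\lambda)(C_Pd/n)^{1/2}$.

## 5. Proofs of main results

All the upper bounds rest on the following coupling theorem. The distribution $\nu$ in it need not be a product measure.

**Theorem 4.** *Let $\nu$ be a distribution on $\mathbb R^{mn}$ with $s^2(\nu)<\infty$, and let $H:\mathbb R^{mn}\to\mathbb R^d$ be Borel and $\nu$-integrable. There are random vectors $\mathbf X,\mathbf Y$, each with law $\nu$, such that*
$$E\{H(\mathbf Y)\mid\mathbf X\}=E_\nu H\quad\text{almost surely},\qquad E\|\mathbf Y-\mathbf X\|^2\le\kappa_d\,s^2(\nu).$$

### 5.1. Proof of Theorem 4

We first treat a single constraint.

**Proposition 1.** *Let $f:\mathbb R^{mn}\to\mathbb R$ be Borel and $\nu$-integrable, with $E_\nu f=0$. There is a pair $(\xi,Z)$ such that $\xi\sim\nu$, the conditional law of $\xi$ given $Z$ has at most two atoms and no other mass, and*
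$$E\{f(\xi)\mid Z\}=0,\qquad E\|\xi-E(\xi\mid Z)\|^2\le s^2(\nu).$$

*Proof.* If $f=0$ almost everywhere, take $Z=\xi$. Otherwise let $F_+=\{f>0\}$ and $F_-=\{f<0\}$. The measures $f_+\nu$ and $f_-\nu$ have the same finite mass. Consider the problem of transporting the first to the second with cost
$$c_f(x,y)=\frac{\|x-y\|^2}{f(x)-f(y)},\qquad x\in F_+,\ y\in F_-.$$

*Step 1: the optimal cost is at most $s^2(\nu)$.* There is a finer Polish topology, with the same Borel sets, in which $f$ is continuous (Kechris, 1995, Theorem 13.11). In that topology $F_\pm$ are Polish and $c_f$ is continuous and nonnegative. So an optimal plan $\pi$ exists and Kantorovich duality holds with bounded potentials (Villani, 2009, Theorems 4.1 and 5.10).

Combine the two potentials into one function $\phi$. It then suffices to prove $E_\nu(\phi f)\le s^2(\nu)$ for every bounded Borel $\phi$ such that
$$\{\phi(x)-\phi(y)\}\{f(x)-f(y)\}\le\|x-y\|^2\qquad(x\in F_+,\ y\in F_-).\tag{3}$$

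Let $|\phi|\le b$. For $|t|\le b$ put
$$r_t(x)=\bigl[\{\phi(x)-t\}f(x)\bigr]_+^{1/2}.$$
If $x\in F_+$, $y\in F_-$ and both $r_t(x)$ and $r_t(y)$ are positive, then $\phi(x)>t>\phi(y)$. The Cauchy–Schwarz inequality and (3) then give
$$r_t(x)+r_t(y)\le\|x-y\|.\tag{4}$$

Fix $M<\infty$ and define
$$u_t^\pm(z)=0\vee\sup\{r_t(x)-\|x-z\|:x\in F_\pm,\ |f(x)|\le M\},\qquad w_t=u_t^+-u_t^-.$$
Each $u_t^\pm$ is bounded and 1-Lipschitz. If $u_t^+(z)>0$ and $u_t^-(z')>0$, then (4) and the triangle inequality give
$$u_t^+(z)+u_t^-(z')\le\|z-z'\|.$$
Hence $u_t^+u_t^-=0$ and $w_t$ is 1-Lipschitz. Taking $x=z$ in the supremum shows that
$$w_t^2\ge(\phi-t)f\quad\text{on }\{|f|\le M\}.$$

Since $|u_t^\pm-u_{t'}^\pm|\le(M|t-t'|)^{1/2}$, the map $t\mapsto E_\nu w_t$ is continuous. It is nonnegative at $t=-b$, where $u_t^-=0$, and nonpositive at $t=b$, where $u_t^+=0$. Choose $t$ with $E_\nu w_t=0$. Then $E_\nu w_t^2\le s^2(\nu)$, and since $E_\nu f=0$,
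$$E_\nu(\phi f)=E_\nu\{(\phi-t)f\}\le s^2(\nu)+2b\,E_\nu\{|f|\,\mathbb I(|f|>M)\}.$$
Letting $M\to\infty$ completes the step.

*Step 2: the decomposition.* Give $Z=(x,y)\in F_+\times F_-$ the measure
$$\{1/f(x)+1/|f(y)|\}\,\pi(dx,dy).$$
Given $Z=(x,y)$, let $\xi=x$ with probability $|f(y)|/\{f(x)+|f(y)|\}$, and let $\xi=y$ otherwise. On $\{f=0\}$, put $Z=(\xi,\xi)$ with $\xi$ distributed according to the restriction of $\nu$.

The first marginal of $\pi/f(x)$ is $\nu$ restricted to $F_+$. The second marginal of $\pi/|f(y)|$ is $\nu$ restricted to $F_-$. Hence the total mass is one and $\xi\sim\nu$. By the choice of weights, $E\{f(\xi)\mid Z\}=0$.

In any norm, a law with weights $a$ and $1-a$ at $x$ and $y$ has mean squared distance $a(1-a)\|x-y\|^2$ from its mean. Therefore
$$E\|\xi-E(\xi\mid Z)\|^2=\int c_f\,d\pi\le s^2(\nu).\qquad\square$$

*Proof of Theorem 4.* Assume $E_\nu H=0$. A pair $(\xi,Z)$ from Proposition 1 defines a Markov kernel $T$: given $\xi$, draw $Z$ from its conditional law, and then draw a new copy of $\xi$ given $Z$. This kernel preserves $\nu$ and satisfies $Tf=0$.

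Let $T_1$ be the kernel for $f=H_1$. Inductively, let $T_k$ be the kernel for $f=T_{k-1}\cdots T_1H_k$, which is integrable with mean zero. Then $T_k\cdots T_1H_k=0$ for every $k$, and so
$$T_d\cdots T_1H=0.$$
Form the Markov chain
$$\mathbf X=\xi_d,\ Z_d,\ \xi_{d-1},\ Z_{d-1},\ \dots,\ \xi_1,\ Z_1,\ \xi_0=\mathbf Y,$$
where $\xi_d\sim\nu$ and the move from $\xi_k$ through $Z_k$ to $\xi_{k-1}$ is the one defining $T_k$. Then $\mathbf Y\sim\nu$ and $E\{H(\mathbf Y)\mid\mathbf X\}=T_d\cdots T_1H(\mathbf X)=0$.

It remains to bound the displacement. Given $Z_k$, the vectors $\xi_k$ and $\xi_{k-1}$ are independent with the same two-point law. Let $m_k$ be their conditional mean. Then
$$E\|\xi_{k-1}-\xi_k\|^2=2E\|\xi_k-m_k\|^2\le2s^2(\nu),$$
and the triangle inequality gives the bound $2d^2s^2(\nu)$ for every $q$.

For $2\le q<\infty$, write
$$\mathbf Y-\mathbf X=\sum_{k=1}^d(\xi_{k-1}-m_k)-\sum_{k=1}^d(\xi_k-m_k).$$
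The terms of the first sum are martingale differences when the chain is read from left to right. The terms of the second are martingale differences when it is read from right to left, because the reversed chain is also Markov.

Martingale differences $\Delta_k$ in $\ell_q$ satisfy $E\|\sum_k\Delta_k\|_q^2\le(q-1)\sum_kE\|\Delta_k\|_q^2$ (Pinelis, 1994). For $q=2$ this is orthogonality. Applied to each of the $n$ blocks, it shows that each sum has second moment at most $(q-1)d\,s^2(\nu)$. Hence $E\|\mathbf Y-\mathbf X\|^2\le4(q-1)d\,s^2(\nu)$. $\square$

### 5.2. Proof of Theorem 1

Assume $Eh(X)=0$ and put $H(\mathbf x)=\sum_ih(x_i)$. With $P_{\mathbf x}$ the empirical measure of $\mathbf x$, define
$$\rho(\mathbf x,z)=n\inf\{W^2(P_{\mathbf x},Q):nE_Qh=z,\ E_QV<\infty\}.$$
Thus $nR_n(h)=\rho(\mathbf X,0)$. The function $\rho$ is convex in $z$, because $W^2$ is convex in $Q$. Its square root is 1-Lipschitz in $\mathbf x$, by the triangle inequality for $W$.

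For any random vector $\mathbf Y$ with all $h(Y_i)$ and $V(Y_i)$ integrable, take $Q$ to be the average of the laws of the $Y_i$. This gives
$$\rho\{\mathbf x,EH(\mathbf Y)\}\le E\|\mathbf Y-\mathbf x\|^2.\tag{5}$$

Apply Theorem 4 with $\nu=\mu$, and use (5) conditionally on $\mathbf X$. The integrability conditions hold almost surely because $\mathbf Y\sim\mu$. By Lemma 1, $E\rho(\mathbf X,0)\le\kappa_dC_P$. The tail bound follows from Lemma 1 with $w=\rho(\cdot,0)^{1/2}$, whose mean is at most $(\kappa_dC_P)^{1/2}$. $\square$

### 5.3. Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2(a).* Fix $\beta_*\in B_*$. There is a subgradient $\gamma\in\partial L(\beta_*)$ with $\gamma^{\mathrm T}(\beta-\beta_*)\ge0$ on $B$. Every subgradient of $L$ is the expectation of an integrable selection of subgradients of $\ell$ (Shapiro, Dentcheva and Ruszczyński, 2009, Theorem 7.47). So $\gamma=Eh(X)$ for a Borel $h$ such that, for almost every $x$ and all $\beta$,
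$$\Delta(x,\beta)=\ell(x,\beta)-\ell(x,\beta_*)-h(x)^{\mathrm T}(\beta-\beta_*)\ge0.$$

For $\beta\in B_*$ we have $0\le E\Delta(X,\beta)=-\gamma^{\mathrm T}(\beta-\beta_*)\le0$, so both quantities vanish. By continuity in $\beta$, there is a single null set off which $\Delta\ge0$ for all $\beta$ and $\Delta=0$ for all $\beta\in B_*$. Enlarge $V$ by adding $|\ell(\cdot,\beta_*)|$ and setting it to $\infty$ on this null set.

By Theorem 1, $R_n(h)<\delta_n(d,\alpha)$ with probability at least $1-\alpha$. On this event the ball contains some $Q$ with $E_Qh=\gamma$ and $E_QV<\infty$. For this $Q$,
$$E_Q\ell(X,\beta)=E_Q\ell(X,\beta_*)+\gamma^{\mathrm T}(\beta-\beta_*)+E_Q\Delta(X,\beta).$$
The last two terms are nonnegative on $B$ and vanish on $B_*$. Hence $B_*\subseteq\Lambda_{\delta_n(d,\alpha)}(P_n)$. For the second claim, append $\ell(\cdot,\beta_*)$ to $h$ as a further coordinate. $\square$

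*Proof of Theorem 2(b).* Coverage implies that $E_Qf=Ef(X)$ for some $Q$ with $W^2(P_n,Q)\le\eta/n$. Apply Taylor's formula along an optimal coupling, followed by the Cauchy–Schwarz inequality. For a constant $c$ depending only on $f$,
$$n^{1/2}|E_{P_n}f-Ef(X)|\le\bigl(\eta\,E_{P_n}\|Df\|_p^2\bigr)^{1/2}+c\eta n^{-1/2}.$$
By hypothesis, the probability of this event has upper limit at least $1-\alpha$. The central limit theorem and the law of large numbers then give $z_{1-\alpha/2}^2\operatorname{var}f(X)\le\eta E\|Df(X)\|_p^2$. $\square$

*Proof of Corollary 1.* Let $v$ be a leading unit eigenvector of $\Sigma$, and put $U=\{v^{\mathrm T}(X_1-X_2)\}^2/2$. Then $EU=\|\Sigma\|_{\rm op}$. A symmetric log-concave variable has kurtosis at most 6, so for $t\ge0$,
$$Ee^{-tU}\le\exp\{-tEU+3t^2(EU)^2\}.$$
The statistic $v^{\mathrm T}\hat\Sigma v$ is an average, over permutations of the sample, of means of $k=\lfloor n/2\rfloor$ independent copies of $U$. Jensen's inequality and the Chernoff bound give
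$$\operatorname{pr}(v^{\mathrm T}\hat\Sigma v\le EU/2)\le e^{-k/48}.$$
Off this event, $\hat\delta_n\ge\delta_n(d,\alpha)$. Now apply Theorem 2(a). $\square$

### 5.4. Proof of Theorem 3

*Lower bound.* Let $h\in C_b^\infty$ with $A_h\preceq I$. Put $\hat A=E_{P_n}(Dh\,Dh^{\mathrm T})$ and $\zeta_n=n^{1/2}\{E_{P_n}h-Eh(X)\}$. Taylor's formula gives, for a constant $c$ depending only on $h$,
$$\|\zeta_n\|_2\le\{nR_n(h)\}^{1/2}\bigl\{\|\hat A\|_{\rm op}^{1/2}+cR_n(h)^{1/2}\bigr\}.$$
So for every $\tau>0$,
$$nR_n(h)\ge\min\bigl[\tau,\ \|\zeta_n\|_2^2\big/\{\|\hat A\|_{\rm op}^{1/2}\vee1+c(\tau/n)^{1/2}\}^2\bigr].$$
The denominator tends to one. Letting $n\to\infty$ and then $\tau\to\infty$ gives $\liminf_nE\{nR_n(h)\}\ge\operatorname{tr}\operatorname{cov}h(X)$.

*Upper bound.* Assume $S_d<\infty$. We first match the moments approximately, at a cost governed by $S_d$. Theorem 4 then removes the error, using only a small fraction of the mass. The approximate matching is supplied by the next proposition, which is proved in Section B of the supplementary material.

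**Proposition 2.** *Let $g:\mathbb R^m\to\mathbb R^d$ be square-integrable with mean zero, and put $G(\mathbf x)=\sum_ig(x_i)$. For every integer $K\ge1$ there are $\mathbf X,\mathbf Y$, each with law $\mu$, such that*
$$\|E\{G(\mathbf Y)\mid\mathbf X\}\|_{L^2}\le d\,2^{-K}\|G\|_{L^2},\qquad E\|\mathbf Y-\mathbf X\|^2\le17KS_d.$$

Below, $c$ denotes absolute constants, and $h,H,\rho$ are as in Section 5.2. We may assume that the coordinates of $h$ are linearly independent in $L^1(P_*)$. Otherwise, delete the redundant ones and set $V=\infty$ on the null set where the linear relations fail.

Suppose that $\nu\ge\mu/3$ has a bounded density with respect to $\mu$. Theorem 4, applied to $\nu$, and (5) give
$$E_\mu\rho(\mathbf X,E_\nu H)\le12d\,s^2(\nu).\tag{6}$$

*Step 1: small targets.* Invertible linear changes of $h$ leave $R_n(h)$ unchanged. By Auerbach's lemma and the Hahn–Banach theorem, we may therefore assume that $E|H_j|=1$ and that there are functions $|\psi_j|\le1$ with $E(\psi_jH_k)=\mathbb I(j=k)$.

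Let $\nu_{j,\pm}$ be the distribution proportional to $(1\pm\psi_j/2)\mu$. Its density lies in $[1/3,3]$, so $s^2(\nu_{j,\pm})\le3C_P$. The mean of $H$ under it is $\pm t$ times the $j$th unit vector, for some $t\ge1/3$. Put $b(\mathbf x)=\sum_{j,\pm}\rho(\mathbf x,E_{\nu_{j,\pm}}H)$. Convexity and (6) give
$$\rho(\mathbf x,z)\le b(\mathbf x)\quad\text{whenever }\|z\|_1\le1/3,\qquad Eb(\mathbf X)\le72d^2C_P.\tag{7}$$

*Step 2: truncation.* Let $M=(10d)^4$ and $\Omega_M=\{\|h\|_1\le M\}$. Let $\mathcal T$ be the set of $\mathbf x$ with some $x_i\notin\Omega_M$, and put $\varepsilon=\mu(\mathcal T)$. By symmetrization and Khintchine's inequality,
$$E\Bigl\{\sum_ih_j(X_i)^2\Bigr\}^{1/2}\le2^{3/2}E|H_j|\le3.$$
Markov's inequality therefore gives $\varepsilon\le3d/M$.

Put $\bar h=E\{h(X)\mid X\in\Omega_M\}$ and $g=(h-\bar h)\mathbb I_{\Omega_M}$. Then $g$ has mean zero, $|g_j|\le2M$, and $H=n\bar h+G$ off $\mathcal T$. Since $n\bar h=E(H\mid\mathcal T^c)$, we have $|\bar h_j|\le2/n$. Hence $U_j=\{\sum_ig_j(X_i)^2\}^{1/2}$ satisfies $EU_j\le5$, and symmetrization gives $E|G_j|\le10$.

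Also $\operatorname{var}(U_j^2)\le4M^2EU_j^2$. If $EU_j^2>32M^2$, Chebyshev's inequality would give $\operatorname{pr}(U_j\ge4M)\ge1/2$, contradicting $EU_j\le5$. Thus
$$EG_j^2=EU_j^2\le32M^2.$$

Finally, $g(X_i)=0$ when $X_i\notin\Omega_M$, and $nP_*(\Omega_M^c)\le-\log(1-\varepsilon)\le2\varepsilon$. By independence and Jensen's inequality,
$$E(\|G\|_1\mathbb I_{\mathcal T})\le nP_*(\Omega_M^c)\,E\|G\|_1\le20d\varepsilon.$$

*Step 3: the bulk.* Apply Proposition 2 with $K=\lceil2\log_2M\rceil\le c\log(ed)$. Put
$$\theta=\operatorname{pr}(\mathbf Y\notin\mathcal T\mid\mathbf X),\qquad r=E\{G(\mathbf Y)\mid\mathbf X,\ \mathbf Y\notin\mathcal T\},$$
with $r=0$ if $\theta=0$. Then $E(1-\theta)=\varepsilon$, and Step 2 gives
$$E\|\theta r\|_1\le6Md^22^{-K}+20d\varepsilon\le d^{-2}.$$
Applying (5) to the law of $\mathbf Y$ given $\mathbf X$ and $\mathbf Y\notin\mathcal T$ yields
$$\rho(\mathbf X,n\bar h+r)\le\theta^{-1}E(\|\mathbf Y-\mathbf X\|^2\mid\mathbf X).\tag{8}$$

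*Step 4: the tail.* If $\varepsilon=0$, then $\bar h=0$ and the terms involving $z_{\mathcal T}$ below are omitted. Otherwise let $\nu=\{\mu+\mu(\cdot\mid\mathcal T)\}/2$ and $z_{\mathcal T}=E_\nu H$. Since $E_\mu H=0$,
$$(1-\varepsilon)n\bar h+2\varepsilon z_{\mathcal T}=0.$$
By Lemma 1, a 1-Lipschitz function has fourth central moment at most $cC_P^2$ under $\mu$. The Cauchy–Schwarz inequality gives $s^2(\nu)\le cC_P\varepsilon^{-1/2}$. By (6),
$$E\{\varepsilon\rho(\mathbf X,z_{\mathcal T})\}\le cdC_P\varepsilon^{1/2}\le cC_P.$$

*Step 5: mixing.* For a suitable $z$ with $\|z\|_1\le1/3$,
$$0=(1-\varepsilon)(n\bar h+r)+2\varepsilon z_{\mathcal T}+3\|r\|_1z.$$
The three weights have sum at least one. Convexity and (7) therefore give
$$\rho(\mathbf X,0)\le\rho(\mathbf X,n\bar h+r)+2\varepsilon\rho(\mathbf X,z_{\mathcal T})+3\|r\|_1b(\mathbf X).$$

With probability at least $1/2$, each of the five variables
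$$1-\theta,\quad E(\|\mathbf Y-\mathbf X\|^2\mid\mathbf X),\quad\|\theta r\|_1,\quad\varepsilon\rho(\mathbf X,z_{\mathcal T}),\quad b(\mathbf X)$$
is at most ten times its mean. On this event $\theta\ge1/2$, and (8) gives $\rho(\mathbf X,0)\le c(KS_d+C_P)$. This bounds a median of $\rho(\mathbf X,0)$. Since $\rho(\cdot,0)^{1/2}$ has variance at most $C_P\le S_d$, we conclude that $E\rho(\mathbf X,0)\le c\log(ed)S_d$. $\square$

## 6. Discussions

Theorems 1 and 2(a) use independence only through Lemma 1. They remain valid for dependent observations with common marginal $P_*$, if $C_P$ is replaced by the Poincaré constant of the joint law.

Theorem 2(b) marks the limit of loss-free calibration. If the support of $P_*$ splits into two parts at positive distance, or if its tails are heavier than exponential, then $C_P=\infty$ and no choice $\delta=\eta/n$ serves all losses. For one regular loss and large $n$, calibration by (2) remains less conservative than ours.

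Our guarantees concern optimal decisions and the optimal value. We do not claim that the robust risk bounds the true risk of the robust estimator. Costs that forbid moving some coordinates, such as labels, are not covered.

Two quantitative questions remain open. We do not know whether the logarithm in Theorem 3 can be removed; Theorem 1 removes it whenever $S_d$ is comparable to $dC_P$. For $q<2$ and $q=\infty$, the Poincaré inequality is still necessary and sufficient, but our dimension-free bound grows as $d^2$.

# Supplementary material

## A. Proof of Lemma 1

We follow Aida and Stroock (1994). By truncation and mollification, it suffices to treat 1-Lipschitz $w\in C_b^\infty$ with mean zero. The Efron–Stein inequality gives
$$\operatorname{var}_\mu f\le C_PE_\mu\sum_i\|D_{x_i}f\|_p^2\qquad(f\in C_b^\infty).$$
For $f=w$ the sum is at most one, which proves the variance bound.

Put $\chi(t)=E_\mu e^{tw}$. Taking $f=e^{tw/2}$ gives $\chi(t)\le(1-C_Pt^2/4)^{-1}\chi(t/2)^2$ for $C_Pt^2<4$. Iterating from $t=C_P^{-1/2}$,
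$$\log\chi(C_P^{-1/2})\le\tfrac43\sum_{k\ge0}2^k4^{-k-1}=\tfrac23<\log2.$$
Markov's inequality completes the proof. $\square$

## B. Proof of Proposition 2

Diffusion smoothing of empirical measures appears in Ambrosio, Stra and Trevisan (2019). Confining noise to a state-dependent subspace is familiar from stochastic localization; see Klartag (2018). Here we diffuse only in the few directions that affect $G$. In Steps 1–3, assume that $P_*$ has a smooth positive density. Write $N=mn$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$.

*Step 1: products of contractions.* Let $T_1,\dots,T_J$ be self-adjoint operators with $0\preceq T_k\preceq I$. We claim that
$$\langle v,(I-T_J\cdots T_1)v\rangle\le2\sum_k\langle v,(I-T_k)v\rangle.\tag{9}$$
This is akin to the union bound of J. Gao (2015). Put $v_0=v$ and $v_k=T_kv_{k-1}$, and call the left side $\Theta$. Then $\Theta=\sum_k\langle v,(I-T_k)v_{k-1}\rangle$. Since $I-T_k\preceq I-T_k^2$,
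$$\sum_k\langle v_{k-1},(I-T_k)v_{k-1}\rangle\le\langle v,v\rangle-\langle v_J,v_J\rangle\le2\Theta.$$
The Cauchy–Schwarz inequality now gives $\Theta^2\le2\Theta\sum_k\langle v,(I-T_k)v\rangle$, which is (9).

*Step 2: one step of low rank.* Let $\mathcal L$ be the nonnegative self-adjoint operator of the form $E\|Df(X)\|_2^2$, acting on mean-zero functions in $L^2(P_*)$. Put $J_t=(I+t\mathcal L)^{-1}$. Let $u$ be a mean-zero, square-integrable vector function whose coordinates span a space of dimension less than $k$. Define
$$F(\mathbf x)=\sum_iu(x_i),\qquad F'(\mathbf x)=\sum_i(J_tu)(x_i).$$
By Fubini's theorem, for every $v$ in the Sobolev space $H^1(\mu)$,
$$\langle F_j',v\rangle+tE_\mu\{(DF_j')^{\mathrm T}Dv\}=\langle F_j,v\rangle.\tag{10}$$

Let $\Pi(\mathbf x)$ be the orthogonal projection onto the span of the gradients $DF_j'(\mathbf x)$, and put $a=\Pi+N^{-1}(I-\Pi)$. Then $\operatorname{tr}a\le k$ almost everywhere. The form $\mathcal E_a(v)=E_\mu\{(Dv)^{\mathrm T}aDv\}$ is closed on $H^1(\mu)$, since $N^{-1}I\preceq a\preceq I$. It is Markovian and vanishes on constants.

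Let $\mathcal L_a$ be its operator and put $T=(I+t\mathcal L_a)^{-1}$. Then $T$ is a self-adjoint Markov operator with $0\preceq T\preceq I$ (Fukushima, Oshima and Takeda, 2011, Theorem 1.4.1). Since $aDF_j'=DF_j'$, equation (10) says that $TF=F'$. The $N$ coordinate functions $y_1,\dots,y_N$ lie in $H^1(\mu)$ and satisfy
$$\sum_i\langle y_i,(I-T)y_i\rangle\le t\sum_i\mathcal E_a(y_i)\le tk.\tag{11}$$

*Step 3: descending through the spectrum.* Let $\lambda_1\le\lambda_2\le\cdots$ be the min–max values of $\mathcal L$. The space $C_b^\infty$ is dense in $H^1(P_*)$, so Ky Fan's principle gives $\sum_{j\le d}\lambda_j^{-1}\le S_d$. The spectral projection $\Pi_l$ of $\mathcal L$ onto $[0,\lambda_{2^l})$ has rank less than $2^l$.

Put $\bar l=\lfloor\log_2d\rfloor$ and $g_{\bar l}=g$. For $l=\bar l,\dots,0$, define
$$t_l=1/\lambda_{2^l},\qquad g_{l-1}=\Pi_lJ_{t_l}^Kg_l.$$
The coordinates of $g_l$ span a space of dimension less than $2^{l+1}$, and $g_{-1}=0$. The spectral theorem gives
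$$\|J_{t_l}^Kg_l-g_{l-1}\|_{L^2}\le2^{-K}\|g\|_{L^2}.$$

For each $l$ in decreasing order, apply Step 2 with $t=t_l$ and $k=2^{l+1}$ to the functions $g_l,J_{t_l}g_l,\dots,J_{t_l}^{K-1}g_l$ in turn. List the resulting operators as $T_1,\dots,T_J$. They are contractions, so the errors from the $\bar l+1\le d$ stages add:
$$\|T_J\cdots T_1G\|_{L^2}\le d\,2^{-K}\|G\|_{L^2}.$$
Let $(\mathbf X,\mathbf Y)$ be the coupling defined by the Markov operator $T_J\cdots T_1$. By (9) and (11),
$$E\|\mathbf Y-\mathbf X\|^2=2\sum_i\langle y_i,(I-T_J\cdots T_1)y_i\rangle\le4K\sum_{l=0}^{\bar l}\frac{2^{l+1}}{\lambda_{2^l}}\le16K\sum_{j\le d}\frac1{\lambda_j}\le16KS_d.$$

*Step 4: general $P_*$.* Let $X'=X+\sigma\gamma$, where $\gamma$ is an independent standard normal vector. The law of $X'$ has a smooth positive density. Let $S_d'$ be its value of $S_d$.

If $h$ is admissible for $S_d'$, then $\tilde h(x)=Eh(x+\sigma\gamma)$ is admissible for $S_d$, by Jensen's inequality. The Gaussian Poincaré inequality gives
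$$\operatorname{tr}\operatorname{cov}h(X')\le\operatorname{tr}\operatorname{cov}\tilde h(X)+d\sigma^2.$$
Hence $S_d'\le S_d+d\sigma^2$.

Apply Steps 1–3 to the law of $X'$ and the function $g'(X')=E\{g(X)\mid X'\}$, obtaining a coupling $(\mathbf X',\mathbf Y')$. Extend it to a Markov chain $\mathbf X,\mathbf X',\mathbf Y',\mathbf Y$ in which $(\mathbf X,\mathbf X')$ and $(\mathbf Y,\mathbf Y')$ each consist of $n$ independent copies of $(X,X')$. Conditional expectations are contractions, so the bound on $E\{G(\mathbf Y)\mid\mathbf X\}$ persists. Finally,
$$(E\|\mathbf Y-\mathbf X\|^2)^{1/2}\le\{16K(S_d+d\sigma^2)\}^{1/2}+2\sigma N^{1/2},$$
which is at most $(17KS_d)^{1/2}$ for small $\sigma$. $\square$
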